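\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{df-no-num}{Definition}
\newtheorem*{kl-no-num}{Key Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{kl}[thm]{Key Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk-no-num}{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mb}{\overline{M}}
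\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\HT}{HT}

\begin{document}
\title[Cohomological invariants of the stack of smooth curves]{Cohomological invariants of the stack of smooth curves: growth and failure of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over an algebraically closed field of characteristic zero. For every prime $p$, we prove that the moduli stack $\Mcal_{10}$ of smooth curves of genus ten has infinitely many mod $p$ cohomological invariants, and that $\Mcal_g$ has at least $g^{(1-o(1))g}$ linearly independent ones.
\end{abstract}
\maketitle
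\tableofcontents

\section*{Introduction}
The discriminant of a quadratic form and the Brauer class of a central simple algebra are Galois cohomology classes whose formation commutes with field extensions. Classes of this kind, attached to torsors under an algebraic group, are the subject of \cite{GMS}. Pirisi showed that they can be studied for any smooth moduli problem.

\begin{df-no-num}[\cite{PirStack}]
Let $\mathcal{X}$ be a smooth algebraic stack over a field $k$, and let $p$ be a prime invertible in $k$. A cohomological invariant of degree $i$ assigns to each object of $\mathcal{X}(F)$, for each field $F\supset k$, a class in $H^i(F,\mu_p^{\otimes i})$, compatibly with field extensions and with specialization over henselian discrete valuation rings. The invariants form a graded ring $\Inv^\bullet(\mathcal{X})$.
\end{df-no-num}

The basic problem is to determine this ring for the stack $\Mcal_g$ of smooth curves of genus $g$. For the substack $\Hcal_g$ of hyperelliptic curves over an algebraically closed field, the invariants were computed by Pirisi \cite{PirEven,PirThree} and Di Lorenzo \cite{Dil}. They form a vector space whose dimension is linear in $g$ for $p=2$ and is bounded for $p$ odd. We show that no such description is possible for $\Mcal_g$.

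\begin{thm-no-num}
Let $k$ be an algebraically closed field of characteristic zero and let $p$ be any prime.
\begin{enumerate}
\item The $\FF_p$-vector space $\Inv^{27}(\Mcal_{10})$ has infinite dimension. In particular, the ring $\Inv^\bullet(\Mcal_{10})$ is not finitely generated.
\item For every $\epsilon>0$ there is an integer $g_0$, independent of $p$, such that
\[\dim_{\FF_p}\Inv^{3g-3}(\Mcal_g)\geq g^{(1-\epsilon)g}\quad\text{for all }g\geq g_0.\]
\end{enumerate}
\end{thm-no-num}

\begin{rmk-no-num}
In genus three, the invariants of low degree are computed in \cite{DLP}, and further mod $2$ invariants are constructed in \cite{DilLevel}. In arbitrary genus, Jaramillo Puentes and Pirisi \cite{JP} obtain mod $2$ invariants from theta characteristics and show that they are non-trivial over totally real fields.

We expect $\Inv^{3g-3}(\Mcal_g)$ to be infinite for every large $g$, but we do not prove this. The obstacle is described in remark \ref{rmk:limits}.
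\end{rmk-no-num}

The infinitely many invariants of $\Mcal_{10}$ come from a boundary stratum whose general curve has an elliptic component carrying eleven nodes. Let $E\to Y$ be the universal elliptic curve with full level $3$ structure, and set $G={\rm SL}_2(\ZZ/3)$. Let $P$ be the tenfold fibre power of $E$ over $Y$, so that $P/G$ is birational to $M_{1,11}$.

\begin{kl-no-num}
The group of $G$-invariant classes in $H^{11}(k(P),\QZ(11))$ that are unramified on $P$ contains $(\QZ)^r$ for every $r$.
\end{kl-no-num}

Once this is known, the difficulty is to realize these classes as iterated residues of invariants of $\Mcal_{10}$. Almost none of them comes from \'etale cohomology, so the lifting problem is not a topological one. We show that it is governed by a graph complex and by the Chow groups of zero-cycles of the boundary strata, and we solve it by means of an explicit graph and of the classical geometry of curves of genus at most ten.

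The key lemma belongs to a line of work begun by Bloch and Esnault \cite{BE}, who used $p$-adic Hodge theory to show that certain mod $p$ classes survive at the generic point. Schoen \cite{Sch02} combined their theorem with the Galois action on Abel--Jacobi classes of complex multiplication cycles to obtain infinite Chow groups mod $p$; see also \cite{RS,Tot,FKW,Sca}. We follow his strategy, with cycles of the kind he introduced in \cite{Sch86}. To reach every prime we ask only for non-divisibility by a large power of $p$. The restriction of $p$-adic cohomology to affine open sets has also been studied, for good reduction, by Esnault, Kisin and Petrov, and in \cite{CD}.

The graph complexes that we use go back to \cite{GK,CGP}. The one in section \ref{sec:graphs} is a variant of the dual of the weight $11$ complex of Payne and Willwacher \cite{PW}. The study of Kato complexes through the strata of a boundary divisor is familiar from the arithmetic setting \cite{Kat,KS}.

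\subsection*{Structure of the paper}
Section \ref{sec:kato} collects what we need on Chow groups with coefficients. In section \ref{sec:main} we deduce the main theorem from the key lemma and four propositions, whose proofs occupy the rest of the paper.

Section \ref{sec:strata} deals with zero-cycles on the boundary strata, and section \ref{sec:graphs} with the graph computations. In section \ref{sec:HT} we relate differential forms to unramified classes. The key lemma is proved in section \ref{sec:key}.

\subsection*{Assumptions and notation}
We fix a prime $p$ and embeddings of $k_0=\overline{\QQ}$ into $\CC$ and $\CC_p$. Unless otherwise stated, schemes are quasi-projective over $k_0$. Roman letters such as $\Mb_{h,n}$ denote coarse moduli spaces.

For a field $F\supset k_0$ we write
\[H^a(F)=H^a(F,\QZ(a)),\qquad \Hh^a(F)=\Hom(\QZ,H^a(F)).\]
By the norm residue theorem \cite{Voe}, the $p^n$-torsion of $H^a(F)$ is $H^a(F,\ZZ/p^n(a))$. Hence $\Hh^a(F)=\varprojlim H^a(F,\ZZ/p^n(a))$. This $\ZZ_p$-module is torsion free and $p$-adically separated.

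For a smooth connected variety $U$, not necessarily proper, $H^a_\nr(U)\subset H^a(k_0(U))$ is the subgroup of classes with zero residue along every divisor of $U$.

\section{Chow groups with coefficients and Kato homology}\label{sec:kato}
In this section we single out the part of Rost's cycle complex \cite{Ros} that contains the invariants of top degree, and we give a vanishing criterion for its homology.

\subsection{Main definitions and properties}
We often work in the category of $p$-primary torsion abelian groups modulo groups of finite exponent. This is a $\QQ$-linear abelian category, so taking coinvariants under a finite group is exact in it. Isomorphisms in this category are denoted by $\approx$.

\begin{df}
A $p$-primary torsion group $A$ is \emph{small} if $p^mA$ is cofinitely generated for some $m$, that is, if the $p$-torsion of $p^mA$ is finite.
\end{df}

\begin{lm}\label{lm:small}
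Small groups are closed under subgroups, quotients and extensions. If $\Hom(\QZ,A)$ has rank at least $r$, then $A$ contains $(\QZ)^r$. If this holds for every $r$, then $A$ is not small.
\end{lm}
\begin{proof}
For subgroups and quotients there is nothing to prove. If $A'\subset A$ and both $p^mA'$ and $p^m(A/A')$ are cofinitely generated, so is $p^{2m}A$.

A choice of $r$ independent elements of $\Hom(\QZ,A)$ gives a map $(\QZ)^r\to A$ with finite kernel. Its image is isomorphic to $(\QZ)^r$ and lies in $p^mA$ for all $m$.
\end{proof}

\begin{df}
The \emph{Kato complex} of a scheme $X$ has terms
\[C_a(X)=\bigoplus_{x\in X,\ \dim x=a}H^a(k_0(x)),\]
with differential given by the residues. Its homology is denoted $\KH_a(X)$.
\end{df}

Thus $\KH_a(X)=0$ for $a>\dim X$. If $X$ is smooth and connected of dimension $m$, then $\KH_m(X)=H^m_\nr(X)$.

\begin{prop}\label{pr:properties}
We have:
\begin{enumerate}
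\item $C_\bullet$ is covariant for proper morphisms. For $Z\subset X$ closed, the sequence $0\to C_\bullet(Z)\to C_\bullet(X)\to C_\bullet(X\setminus Z)\to0$ is exact.
\item $\KH_\bullet(X\times\bA^1)=0$, and hence $\KH_\bullet(X\times\PP^n)\simeq\KH_\bullet(X)$.
\item If a finite group $H$ acts on $X$, then $C_\bullet(X)_H\approx C_\bullet(X/H)$.
\item Let $S$ be smooth. Modulo groups of finite exponent, $\KH_a$ extends from smooth projective $S$-schemes to an additive functor on covariant effective Chow motives over $S$ with rational coefficients. It kills the Tate twist $N(1)$ of every effective motive $N$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is in \cite[sec. 3--4]{Ros}. By homotopy invariance \cite[prop. 8.6]{Ros}, the group $\KH_a(X\times\bA^1)$ is a subquotient of $\bigoplus_{\dim x=a-1}H^a(k_0(x))$. This sum vanishes for reasons of cohomological dimension, which gives (2). Part (3) follows at each point of $X/H$ from restriction and corestriction.

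For (4), correspondences act through the pullback, product and pushforward of \cite[sec. 12--14]{Ros}. The last assertion follows from the case $n=1$ of (2).
\end{proof}

The next lemma is an instance of the method of Bloch and Srinivas \cite{BS}.

\begin{lm}\label{lm:BS}
Let $X$ be the quotient of a smooth connected projective variety by a finite group, and let $\varepsilon\in\ZZ[\Aut X]$. Suppose that $\varepsilon_*CH_0(X_\CC)_\QQ$ is supported on a closed subset $T\subset X$. Then $\varepsilon_*\KH_a(X)\approx0$ for $a>\dim T$.
\end{lm}
\begin{proof}
Let $q:Z\to X$ be the quotient map. As $Z$ is smooth, a cycle class of dimension $\dim Z$ on $Z\times X$ induces a map $\KH_a(Z)\to\KH_a(X)$. Let $\Phi$ be the combination of graphs that induces $\varepsilon_*q_*$.

Embed $k_0(Z)$ in $\CC$ and apply the hypothesis to the generic fibre of $\Phi$ over $Z$. We find that a non-zero multiple of $\Phi$ is rationally equivalent to $\Phi_1+\Phi_2$. Here $\Phi_1$ is supported on $Z\times T$, and $\Phi_2$ is pushed forward from $\widetilde D\times X$, where $\widetilde D$ is a resolution of a divisor of $Z$.

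The action of $\Phi_1$ factors through $\KH_a(T)=0$. The action of $\Phi_2$ factors through the pullback to $\widetilde D$, which takes values in a subquotient of $\bigoplus_{\dim x=a-1}H^a(k_0(x))=0$. Finally, the cokernel of $q_*$ has finite exponent by proposition \ref{pr:properties}.(3).
\end{proof}

Each $\Mb_{h,n}$ is a quotient of a smooth projective variety by a finite group \cite{BP}, so the lemma applies to products of these spaces.

\subsection{Examples}
\begin{lm}\label{lm:genus0}
We have:
\begin{enumerate}
\item For every scheme $S$, the projection $S\times\Mb_{0,r}\to S$ induces an isomorphism on $\KH_\bullet$.
\item The Kato homology of a product of spaces $M_{0,r}$ is small.
\end{enumerate}
\end{lm}
\begin{proof}
By proposition \ref{pr:properties}.(1)--(2), a proper morphism that is a trivial projective bundle over each stratum of some stratification induces an isomorphism on $\KH_\bullet$. This proves (1), because $\Mb_{0,r}$ is obtained from $\PP^{r-3}$ by blowing up smooth centres \cite{Kap}.

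A product as in (2) is the complement of a hyperplane arrangement in an affine space. The claim follows from the localization sequence, by induction on the dimension and on the number of hyperplanes.
\end{proof}

\section{Cohomological invariants of $\Mcal_g$}\label{sec:main}
In this section we prove the following theorem, granting the results of the later sections.

\begin{thm}\label{thm:main}
Over an algebraically closed field $k$ of characteristic zero, and for every prime $p$, we have:
\begin{enumerate}
\item $\Inv^{27}(\Mcal_{10})$ is infinite.
\item For every $\epsilon>0$, the inequality $\dim\Inv^{3g-3}(\Mcal_g)\geq g^{(1-\epsilon)g}$ holds for all $g$ larger than a bound that depends only on $\epsilon$.
\end{enumerate}
\end{thm}

\subsection{Setup}
For $g\geq4$, the curves without automorphisms form a smooth variety $U_g$, whose complement in $\Mcal_g$ has codimension at least two. The invariants of a smooth quotient stack are its Chow group with coefficients of codimension zero \cite[sec. 4]{PirStack}. Therefore, over $k_0$,
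\begin{equation}\label{eq:inv}
\Inv^i(\Mcal_g)=H^i_\nr(U_g)[p].
\end{equation}
The map $H^i(k_0(U_g))\to H^i(k(U_g))$ is injective: the vanishing of a class over $k$ spreads out over a finitely generated $k_0$-algebra, and can then be specialized at a $k_0$-point. So we may assume $k=k_0$.

Let $\Gamma$ be a stable graph of genus $g$ without legs. For a vertex $w$, let $h_w$ be its genus and $n_w$ its valence. We have
\begin{equation}\label{eq:euler}
\sum_w(2h_w-2+n_w)=2g-2,
\end{equation}
and every summand is positive. Set $X_\Gamma=\prod_w\Mb_{h_w,n_w}$, with the markings indexed by half-edges. Let $\det\Gamma$ be the top exterior power of the free abelian group on the edges. If $\Gamma$ has $s$ edges, then $\dim X_\Gamma=3g-3-s$. Each edge $e$ gives a finite gluing map $\xi_e:X_\Gamma\to X_{\Gamma/e}$.

\begin{df}
Let $g=10$. We denote by $\widetilde K$ the total complex of the double complex
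\[\widetilde K_{s,a}=\bigoplus_{\Gamma\text{ with }s\text{ edges}}\bigl(C_a(X_\Gamma)\otimes\det\Gamma\bigr)_{\Aut\Gamma}.\]
The vertical differential is given by the residues. The horizontal one sends $c\otimes e_1\wedge\dots\wedge e_s$ to $\sum_i(-1)^i\,\xi_{e_i*}c\otimes e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_s$.
\end{df}

Observe that $\widetilde K$ vanishes in degrees larger than $27$.

\begin{lm}\label{lm:resolution}
The restriction $\widetilde K_{0,\bullet}=C_\bullet(\Mb_{10})\to C_\bullet(M_{10})$ induces $H_\bullet(\widetilde K)\approx\KH_\bullet(M_{10})$.
\end{lm}
\begin{proof}
The $a$-th row is a direct sum of complexes indexed by the points $x\in\Mb_{10}$ of dimension $a$. If $x\in M_{10}$, the summand is $H^a(k_0(x))$, placed in $s=0$.

Let $x$ be a boundary point, let $\bar x$ be a geometric point over it, and let $C$ be the corresponding curve. The reduced fibres over $x$ of all the maps $X_\Gamma\to\Mb_{10}$ are split by a Galois extension $F/k_0(x)$, whose degree is bounded independently of $x$. Up to an exponent independent of $x$, the summand is obtained from
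\[\bigoplus_\Gamma\bigl(\ZZ[(X_\Gamma)_{\bar x}]\otimes\det\Gamma\bigr)_{\Aut\Gamma}\]
by tensoring with $H^a(F)$ and taking Galois coinvariants.

A point of $(X_\Gamma)_{\bar x}$ is a set of nodes of $C$ with an identification of the resulting graph with $\Gamma$, taken modulo $\Aut C$. So the displayed complex is rationally the complex of $\Aut C$-coinvariants of the augmented chains of the simplex on the nodes of $C$, which is exact. Only finitely many such complexes occur, so the exponent of the homology is uniformly bounded.
\end{proof}

\begin{df}
Let $K\subset\widetilde K$ be spanned by the graphs with no separating edge and with $\sum h_w\geq1$. Let $K'\subset K$ be spanned by those with $\sum h_w\geq2$.
\end{df}

Both conditions are preserved by contracting edges, so $K$ and $K'$ are subcomplexes.

\subsection{Proof of the main theorem}
Recall that $P$ is the tenfold fibre power of the universal curve $E\to Y$ of level $3$, and that $G={\rm SL}_2(\ZZ/3)$. Part (1) of the theorem rests on three statements, proved in sections \ref{sec:key}, \ref{sec:strata} and \ref{sec:graphs} respectively.

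\begin{kl}\label{lm:key}
The group $H^{11}_\nr(P)^G$ contains $(\QZ)^r$ for every $r$.
\end{kl}

\begin{prop}\label{pr:obstruction}
We have $H_{26}(K')\approx0$.
\end{prop}

\begin{prop}\label{pr:genus1}
If $\KH_{11}(P/G)$ is not small, then $H_{27}(K/K')$ is not small.
\end{prop}

For a smooth variety $U$, let $h^i_{\log}(U)=\dim H^0(X,\Omega^i_X(\log D))$, where $X$ is a smooth compactification with simple normal crossings boundary $D$. This number is $\dim F^iH^i(U,\CC)$, so it does not depend on $X$. Part (2) rests on two further statements, proved in sections \ref{sec:HT} and \ref{sec:graphs}.

\begin{prop}\label{pr:bound}
If $U$ is smooth and connected, then $\dim_{\FF_p}H^i_\nr(U)[p]\geq h^i_{\log}(U)$.
\end{prop}

\begin{prop}\label{pr:count}
For every $\epsilon>0$ and all large $g$, we have $h^{3g-3}_{\log}(U_g)\geq g^{(1-\epsilon)g}$.
\end{prop}

\begin{proof}[Proof of theorem \ref{thm:main}]
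By proposition \ref{pr:properties}.(3) we have $\KH_{11}(P/G)\approx H^{11}_\nr(P)^G$, and this group is not small by the key lemma. Hence $H_{27}(K/K')$ is not small, by proposition \ref{pr:genus1}. The exact sequence
\[H_{27}(K)\longrightarrow H_{27}(K/K')\longrightarrow H_{26}(K')\]
and proposition \ref{pr:obstruction} show that $H_{27}(K)$ is not small.

There are no chains of degree $28$, so $H_{27}(K)$ is a subgroup of $H_{27}(\widetilde K)$. By lemma \ref{lm:resolution}, the subgroup $\KH_{27}(M_{10})$ of $H^{27}_\nr(U_{10})$ is not small. In particular its $p$-torsion is infinite, and (1) follows from \eqref{eq:inv}.

Part (2) follows from \eqref{eq:inv} and propositions \ref{pr:bound} and \ref{pr:count}.
\end{proof}

\section{The geometry of the boundary strata}\label{sec:strata}
In this section we prove proposition \ref{pr:obstruction}. We use the fact that $\Mb_{h,n}$ is unirational in the following cases:
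\begin{equation}\label{eq:unirational}
h=1,\ n\leq10;\qquad h=2,\ n\leq12;\qquad 3\leq h\leq10,\ n\leq20-2h.
\end{equation}
See \cite{Bel} for $h=1$, \cite{CF} for $2\leq h\leq5$, \cite[th. 7.1]{Log} for $6\leq h\leq9$, and \cite{AS} for Severi's theorem in genus ten.

Some strata of $\Mb_{10}$ have a factor of genus two outside this range. For these we use the symmetries of the graph.

\subsection{Zero-cycles in genus two}
Group $2l$ of the markings of $\Mb_{2,n}$ into $l$ pairs, and let $W_l=S_2\wr S_l$ act by permuting them. Let $\chi:W_l\to\{\pm1\}$ be the sign of the induced permutation of the pairs, and set $\varepsilon_l=\sum_{\sigma\in W_l}\chi(\sigma)\sigma$.

\begin{lm}\label{lm:genus2}
Suppose that $l\geq4$, or that $n=13$ and $l\geq2$. Then $\varepsilon_{l*}CH_0((\Mb_{2,n})_\CC)_\QQ$ is supported on a closed subset of codimension at least two.
\end{lm}
\begin{proof}
Put $r=4$ in the first case and $r=3$ in the second. The image of $\varepsilon_l$ lies in the sum of the $S_{2l}$-isotypic components indexed by the partitions $\lambda$ occurring in ${\rm Ind}_{W_l}^{S_{2l}}\chi$.

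This representation corresponds to the Schur functor $\bigwedge^l\Sym^2$, and its twist by the sign corresponds to $\bigwedge^l\bigwedge^2$. The latter functor vanishes on $\QQ^{r-1}$, so $\lambda_1\geq r$. An irreducible representation with $\lambda_1\geq r$ has a non-zero $S_r$-invariant vector, and is spanned by its translates. It is therefore enough to consider cycles that are symmetric in $r$ of the markings, that is, to study $CH_0(\Mb_{2,n}/S_r)_\QQ$.

This group is generated by general points $(C,x_1+\dots+x_r,x_{r+1},\dots,x_n)$. The linear system $|x_1+\dots+x_r|$ has dimension $r-2$, and moving the divisor in it does not change the class of the point.

If $r=4$, we move to a divisor containing $x_5+x_6$, and we reach a fixed boundary stratum of codimension two. If $r=3$ and $n=13$, we move to a divisor containing $x_4$, and we reach the image of a boundary divisor isomorphic to $\Mb_{2,12}$. This is unirational, so all its points are rationally equivalent.
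\end{proof}

\subsection{Vanishing of the obstruction}
\begin{proof}[Proof of proposition \ref{pr:obstruction}]
Filter $K'$ by the number of edges. It suffices to show, for each graph $\Gamma$ in $K'$, that
\[\bigl(\KH_{m-1}(X_\Gamma)\otimes\det\Gamma\bigr)_{\Aut\Gamma}\approx0,\qquad m=\dim X_\Gamma.\]
If some factor of $X_\Gamma$ is unirational of dimension at least two, then $CH_0(X_\Gamma)$ is supported in codimension two, and lemma \ref{lm:BS} applies with $\varepsilon=1$.

By \eqref{eq:euler}, every vertex satisfies $n_w\leq20-2h_w$. So \eqref{eq:unirational} provides such a factor if there is a vertex of genus at least three, or one of genus two and valence at most $12$. If there are two vertices of genus one, then \eqref{eq:euler} shows that one of them has valence at most $9$. Its valence is at least $2$ because $\Gamma$ has no separating edge, so again we have such a factor.

There remains the case of a vertex $v$ of genus two and valence $n\geq13$. Let $l$ be the number of loops at $v$. Every vertex satisfies $n_w\leq3(2h_w-2+n_w)$, so
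\[n-2l\leq\sum_{w\neq v}n_w\leq3(16-n).\]
Thus $l\geq2(n-12)$, and the hypothesis of lemma \ref{lm:genus2} holds. The subgroup $W_l\subset\Aut\Gamma$ that permutes and reverses the loops acts on $\det\Gamma$ through $\chi$. Up to finite exponent, our group is therefore a quotient of $\varepsilon_{l*}\KH_{m-1}(X_\Gamma)$. We conclude by lemmas \ref{lm:genus2} and \ref{lm:BS}.
\end{proof}

\begin{rmk}\label{rmk:limits}
For large $g$, the same approach leads to obstructions in groups such as $\KH_{3g-4}(\Mb_g)$. We do not know how to control these, and this is why theorem \ref{thm:main}.(1) is confined to genus ten.
\end{rmk}

\section{Some graph homology}\label{sec:graphs}
In this section we prove propositions \ref{pr:genus1} and \ref{pr:count}. For the first, we replace the strata occurring in $K/K'$ by abelian schemes over the modular curve, and then reduce to exhibiting one cycle in a finite-dimensional complex.

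\subsection{Reduction to a graph complex}
A graph $\Gamma$ occurring in $K/K'$ has one vertex $v$ of genus one, and all its other vertices have genus zero. Let $A=A(\Gamma)$ be the set of half-edges at $v$. Set
\[L_A=\ZZ^A/\ZZ\cdot(1,\dots,1),\qquad P_A=E\otimes L_A.\]
Then $P_A/G$ is the coarse moduli space of smooth genus one curves with points indexed by $A$, not necessarily distinct. If $|A|=11$, then $P_A\simeq P$.

Contracting a loop gives zero in $K/K'$. Contracting any other edge $e$ gives a surjection $A(\Gamma/e)\to A(\Gamma)$. This is the identity unless $e$ has a half-edge $\alpha$ at $v$, in which case the new half-edges at $v$ are sent to $\alpha$. Pulling back functions gives maps $L_{A(\Gamma)}\to L_{A(\Gamma/e)}$ and $P_{A(\Gamma)}\to P_{A(\Gamma/e)}$. With the same graphs and signs as in $K/K'$, we obtain a double complex $Q$ and a complex $\Gcal$:
\begin{align*}
Q_{s,a}&=\bigoplus_{\Gamma\text{ with }s\text{ edges}}\bigl(C_a(P_A/G)\otimes\det\Gamma\bigr)_{\Aut\Gamma},\\
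\Gcal_s&=\bigoplus_{\Gamma\text{ with }s\text{ edges}}\Bigl({\textstyle\bigwedge^{10}}(L_A\otimes\QQ)\otimes\det\Gamma\Bigr)_{\Aut\Gamma}.
\end{align*}

\begin{lm}\label{lm:compare}
There is a morphism of complexes $K/K'\to Q$ whose cone has small homology.
\end{lm}
\begin{proof}
Let $X^\circ_\Gamma\subset X_\Gamma$ be the open set where the curve at $v$ has finite $j$-invariant. Forgetting the other vertices and contracting rational tails gives a proper map $X_\Gamma^\circ\to P_A/G$. Restriction followed by pushforward commutes with the gluing maps, and defines the morphism. It is enough to check that each of these two steps has a cone with small homology.

The complement of $X_\Gamma^\circ$ is stratified by finite quotients of products of spaces $M_{0,r}$. Its Kato homology is small by lemma \ref{lm:genus0}.(2).

For the second step, add a level structure and stratify $P_A$ according to which points coincide. The preimage of a stratum $S$ is the product of $S$ with spaces $\Mb_{0,r}$. By lemma \ref{lm:genus0}.(1) and proposition \ref{pr:properties}, we get $\KH_\bullet(X^\circ_\Gamma)\approx\KH_\bullet(P_A/G)$.
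\end{proof}

\begin{lm}\label{lm:decomposition}
There are groups $N^j_a$, with $N^j_a\approx0$ for $a>j+1$, and isomorphisms
\[\KH_a\bigl((E\otimes L)/G\bigr)\approx\bigoplus_jN^j_a\otimes{\textstyle\bigwedge^j}(L\otimes\QQ)\]
that are natural in the lattice $L$. In particular $\KH_{11}(P/G)\approx N^{10}_{11}$.
\end{lm}
\begin{proof}
The Chow motive of an abelian scheme $B\to Y$ is $\bigoplus_j\Sym^jh_1(B)$, naturally for homomorphisms \cite{DM,Kun}. Symmetric powers are taken here for the geometric permutation of factors. Put $M=h_1(E)$, so that $\Sym^2M=\QQ(1)$ and $h_1(E\otimes L)=M\otimes L$. The Cauchy formula gives
\[\Sym^j(M\otimes L)=\bigoplus_{|\lambda|=j}S_\lambda M\otimes S_\lambda(L\otimes\QQ).\]
If $\lambda\neq(1^j)$, then $S_\lambda M$ is a summand of $\Sym^2M\otimes M^{\otimes(j-2)}$. It is therefore killed by $\KH_a$, by proposition \ref{pr:properties}.(4).

These decompositions are canonical, hence compatible with $G$, and we take $N^j_a=\KH_a(\bigwedge^jM)_G$. This is a summand of $\KH_a(E\otimes\ZZ^j)$, and $E\otimes\ZZ^j$ has dimension $j+1$.
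\end{proof}

\subsection{A cycle in genus ten}
Let $\Gamma_0$ be the following graph. It has a vertex $v$ of genus one and seven trivalent vertices $t_1,t_2,t_3,u,u',a,b$ of genus zero. Each $t_i$ is joined to $v$ by three edges. The other edges are
\[vu,\quad vu',\qquad ua,\quad ub,\quad u'a,\quad u'b,\quad ab.\]
We call the last five \emph{inner} edges. The graph has $16$ edges and $8$ vertices, so its genus is ten. It has no separating edge, and $v$ has valence $11$.

\begin{lm}\label{lm:cycle}
The summand of $\Gcal_{16}$ indexed by $\Gamma_0$ is one-dimensional and consists of cycles.
\end{lm}
\begin{proof}
Let $(\delta_\alpha)$ be the standard basis of $\QQ^A$. Wedging with $\sum\delta_\alpha$ embeds $\bigwedge^{10}(L_A\otimes\QQ)$ in $\bigwedge^{11}\QQ^A$, compatibly with automorphisms and contractions. So we may compute with $\bigwedge^{11}\QQ^A$.

For $\Gamma_0$ this space is spanned by $\omega=\bigwedge_{\alpha\in A}\delta_\alpha$. The half-edges at $v$ correspond bijectively to the edges at $v$. Hence an automorphism acts on $\omega\otimes\det\Gamma_0$ by the sign of its permutation of the inner edges. The exchanges $u\leftrightarrow u'$ and $a\leftrightarrow b$ each induce two transpositions, so this sign is always $+1$. This proves the first claim.

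We now check that every contraction gives zero in the coinvariants.

Each inner edge lies in a triangle of inner edges. Contracting it creates two parallel edges not incident to $v$, and exchanging them acts by $-1$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the half-edges at $v$ leading to $t_i$, and contract the edge of $\alpha_1$. This creates two loops $\{\alpha_2,\bar\alpha_2\}$ and $\{\alpha_3,\bar\alpha_3\}$ at $v$, and replaces $\delta_{\alpha_1}$ by $\delta_{\bar\alpha_2}+\delta_{\bar\alpha_3}$. Each of the two resulting terms contains both halves of one loop. Reversing that loop fixes $\det\Gamma$ and changes the sign of the term.

Finally, contract $vu$; the case of $vu'$ is symmetric. Now $v$ is joined to the three vertices of the triangle $abu'$, and $\delta_{vu}\wedge\delta_{vu'}$ becomes
\[\delta_{va}\wedge\delta_{vu'}+\delta_{vb}\wedge\delta_{vu'}.\]
The exchange $a\leftrightarrow u'$ induces two transpositions of edges and changes the sign of the first term. The exchange $b\leftrightarrow u'$ does the same for the second.
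\end{proof}

\begin{proof}[Proof of proposition \ref{pr:genus1}]
By lemma \ref{lm:compare}, it suffices to show that $H_{27}(Q)$ is not small. Consider, modulo groups of finite exponent, the spectral sequence of the filtration of $Q$ by $s$. Its differentials are $d^r:E^r_{s,a}\to E^r_{s-r,a+r-1}$.

Multiplication by $2$ on the abelian schemes $P_A$ is finite, and commutes with all the maps defining $Q$. Its pushforward is thus an endomorphism of the double complex. On the $j$-th summand in lemma \ref{lm:decomposition} it acts by $2^j$. Hence the whole spectral sequence splits according to $j$.

For $j=10$, the first page is $E^1_{s,a}=N^{10}_a\otimes\Gcal_s$, with $d^1$ induced by the differential of $\Gcal$. This page vanishes for $a>11$, so all the higher differentials leaving the row $a=11$ are zero. No differential enters total degree $27$, because $Q$ vanishes in degree $28$. By lemma \ref{lm:cycle}, the term $E^\infty_{16,11}$ contains a copy of $N^{10}_{11}\approx\KH_{11}(P/G)$, which is not small.
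\end{proof}

\subsection{Logarithmic forms in large genus}
We use two facts. First, for $n$ odd, a cusp form of weight $n+1$ and level one gives a holomorphic $n$-form on $\Mb_{1,n}$. So $H^{n,0}(\Mb_{1,n})\neq0$ for odd $n\geq15$. Second, $H^{i,0}(\Mb_{2,n})=0$ for every even $i>0$ \cite[prop. 3.4]{CLPW}.

\begin{proof}[Proof of proposition \ref{pr:count}]
Fix an odd integer $r\geq15$ with $2/r<\epsilon$. For large $g$ we can write $2g-2=n_1+\dots+n_N$ with every $n_i\in\{r,r+2\}$. Let $\Gamma$ be a connected simple graph with these valences and no automorphisms, and give every vertex genus one. Then $\Gamma$ has $g-1$ edges and genus $g$, and there is a non-zero class $\omega_\Gamma\in H^{2g-2,0}(X_\Gamma)$ that is a product of top forms on the factors.

The weight spectral sequence of $M_g\subset\Mb_g$ degenerates at the second page \cite{Hodge}. Its first page is the sum of the groups $(H^\bullet(X_\Gamma)\otimes\det\Gamma)^{\Aut\Gamma}$, Tate twisted by the number of edges, and its differential is the alternating sum of the Gysin maps $\xi_{e*}$.

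Contracting an edge of our $\Gamma$ creates a factor $\Mb_{2,n}$ with $n$ even. On this factor, $\xi_{e*}\omega_\Gamma$ has Hodge type $(n+3,1)$. The group $H^{n+3,1}(\Mb_{2,n})$ is dual to $H^{0,n+2}(\Mb_{2,n})=0$, so $\omega_\Gamma$ is a cycle. Moreover, the image of a Gysin map from a divisor contains no non-zero holomorphic form.

The $\omega_\Gamma$ therefore give independent classes of type $(3g-3,g-1)$ in the weight graded pieces of $H^{3g-3}(M_g,\CC)$. A logarithmic form is determined by its restriction to $U_g$, so $h^{3g-3}_{\log}(U_g)$ is at least the number of such graphs.

By \cite{BC}, the number of simple graphs on $\{1,\dots,N\}$ with valences $n_i$ is, for large $g$, at least
\[c_r\cdot\frac{(2g-2)!}{(g-1)!\,2^{g-1}\prod n_i!}=g^{g-o(g)},\]
where $c_r>0$ depends only on $r$. For bounded valences that are at least three, the proportion of these graphs that are connected \cite{Wor} and have no automorphisms \cite{MW} tends to one. Dividing by $N!\leq g^{2g/r}$ gives the result.
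\end{proof}

\section{Differential forms and unramified classes}\label{sec:HT}
In this section we prove proposition \ref{pr:bound}, in a more precise form that is also needed for the key lemma. No hypothesis on the reduction at $p$ is made.

\subsection{The Hodge--Tate map}
Let $S$ be a smooth rigid space over $\CC_p$, and let $\nu$ be the projection from its pro-\'etale site to its \'etale site. Then $R^i\nu_*\widehat\OO\simeq\Omega^i_S(-i)$. The inclusion $\widehat\ZZ_p\subset\widehat\OO^+$ thus gives a map
\[\HT:H^i(S,\widehat\ZZ_p(i))\longrightarrow H^0(S,\Omega^i_S),\]
which is functorial in $S$. We need two of its properties.

\begin{enumerate}
\item[(a)] Let $U=X\setminus D$, with $X$ smooth and projective over $k_0$ and $D$ a simple normal crossings divisor. Then $\HT$ induces a surjection
\[H^i(U,\ZZ_p(i))\otimes\CC_p\longrightarrow H^0(X,\Omega^i_X(\log D))\otimes_{k_0}\CC_p.\]
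This is part of the Hodge--Tate comparison theorem: see \cite{Scholze} for $D=\emptyset$ and \cite[sec. 3.2]{DLLZ} in general.
\item[(b)] Let $R$ be a $p$-adically complete algebra, formally \'etale over $\OO_{\CC_p}\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$, with generic fibre $S$. Then the image of $\HT$ lies in $p^{-c}\,\Omega^i_R$, where $\Omega^i_R$ denotes continuous differentials and $c$ does not depend on $R$. Indeed, $H^i(S,\widehat\OO^+)$ modulo its $(\zeta_p-1)$-torsion is a fixed rescaling of $\Omega^i_R$ \cite[th. 8.3 and 8.7]{BMS}.
\end{enumerate}

\subsection{Restriction to the generic point}
\begin{lm}\label{lm:HT}
Let $U$ be smooth and connected. If $x\in H^i(U,\ZZ_p(i))$ maps to zero in $\Hh^i(k_0(U))$, then $\HT(x)=0$.
\end{lm}
\begin{proof}
The analytification of $U_{\CC_p}$ contains a closed polydisc as an open subspace. It therefore contains the generic fibre $S$ of $R=\OO_{\CC_p}\langle T_1^{\pm1},\dots,T_m^{\pm1}\rangle$, where $m=\dim U$.

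Fix $n$. By hypothesis, $x$ vanishes modulo $p^n$ on a dense Zariski open set $U_n$. Choose $f\in R$ of Gauss norm one that vanishes on $S\setminus U_n$, and put $R_n=R\langle f^{-1}\rangle$. The generic fibre $S_n$ of $R_n$ lies in $U_n$, so $x|_{S_n}$ is divisible by $p^n$. By (b),
\[\HT(x)|_{S_n}\in p^{n-c}\,\Omega^i_{R_n}.\]
The map $R\to R_n$ is an isometry for the Gauss norm. Hence the coefficients of $\HT(x)|_S$ have norm at most $|p|^{n-c}$. As $n$ is arbitrary, $\HT(x)$ vanishes on $S$, and so on the connected variety $U$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr:bound}]
The image of $H^i(U,\ZZ_p(i))$ in $\Hh^i(k_0(U))$ is contained in $\Hom(\QZ,H^i_\nr(U))$. By (a) and lemma \ref{lm:HT}, its rank is at least $h^i_{\log}(U)$. Now apply lemma \ref{lm:small}.
\end{proof}

\section{The key lemma}\label{sec:key}
In this section we prove key lemma \ref{lm:key}. The geometrically connected curve $Y$, the scheme $P=E\otimes L_A$ with $|A|=11$, and the action of $G\times S_{11}$ on $P$ are all defined over $\QQ(\zeta_3)$.

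\begin{rmk}
The idea is the following. A class on the complement of a fibre $P_y$ is unramified along $P_y$ as soon as its residue is the class of an algebraic cycle, and fibres with complex multiplication carry such cycles. Suppose that the resulting classes had finite rank. This would impose a closed condition on the Frobenius elements at all ordinary points of $Y$ modulo a prime. By density, the condition would hold for the geometric monodromy as well, and there it can be refuted by topology.
\end{rmk}

\subsection{Classes with algebraic residue}
Let $\Hcal$ be the local system on $Y$ with stalks $H^1(E_y,\QQ_p)$, and put $\Lcal=\Sym^{10}\Hcal(5)$.

As a representation of $S_{11}$, the cohomology of $P_y$ is the sum of the spaces $\bigwedge^aL_A\otimes\bigwedge^bL_A\otimes\QQ_p$, placed in degree $a+b$. Such a space contains the sign representation once if $a+b=10$, and otherwise does not contain it. Hence the sign part of $H^\bullet(P_y,\QQ_p(5))$ is $\Lcal_y$, in degree ten.

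For $y\in Y(k_0)$, the sign part of $H^{11}(P\setminus P_y,\QQ_p(6))$ is therefore $\Ecal_y=H^1(Y\setminus y,\Lcal(1))$. Since $Y$ is affine, there is an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow V\longrightarrow\Ecal_y\xrightarrow{\ \res\ }\Lcal_y\longrightarrow0,\qquad V=H^1(Y,\Lcal(1)).
\end{equation}
Let $\Ecal^+_y\subset\Ecal_y$ be the lattice of classes that come from $\ZZ_p(6)$-cohomology. As $y$ varies, \eqref{eq:ext} forms a sequence of lisse sheaves on $Y$, and the $\Ecal_y^+$ form a lattice in $\Ecal$. These sheaves extend over $\ZZ[\zeta_3,1/3p]$, because $\Lcal$ does and is tamely ramified along the cusps.

Set $\Hh=\Hh^{11}(k_0(P))(-5)$. Restricting to the generic point and then summing over $G$ gives a map
\[\rho_y:\Ecal_y\longrightarrow\Hh\otimes\QQ,\qquad\rho_y(\Ecal_y^+)\subset\Hh.\]
It is equivariant for the Galois group of any field over which $y$ is defined. Its restriction to $V$ does not depend on $y$, and is denoted $\rho$. Let $V_!\subset V$ be the image of the cohomology with compact supports.

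\begin{lm}\label{lm:nonzero}
We have $\rho(V_!)\neq0$.
\end{lm}
\begin{proof}
Let $\overline P$ be a smooth projective equivariant compactification of $P$. The discriminant cusp form gives a holomorphic form $\Delta(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_{10}$ on $\overline P$. This form is $G$-invariant, and $S_{11}$ acts on it by the sign.

By property (a) of section \ref{sec:HT}, there is a class $x\in H^{11}(\overline P,\ZZ_p(11))$ with the same symmetries and with $\HT(x)\neq0$. By lemma \ref{lm:HT}, $x$ is non-zero at the generic point. Up to a Tate twist, $x|_P$ lies in the part of lowest weight of $V$, and this part is $V_!$ \cite{Del,Scholl}.
\end{proof}

\begin{df}
A class $e\in\Ecal_y$ is \emph{special} if $\res(e)$ is a $\QQ_p$-linear combination of classes of algebraic cycles on $P_y$. Let $B\subset\Hh\otimes\QQ$ be the span of the $\rho_y(e)$, for all $y$ and all special $e$, and set $B^+=B\cap\Hh$.
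\end{df}

Observe that $B$ contains $\rho(V)$ and is stable under the Galois group of $\QQ(\zeta_3)$.

A cycle of codimension five on $P_y$ vanishes at the generic point of $P_y$. So a special class has zero residue along every divisor of $P$, and the same holds for its translates under $G$. The targets of the residue maps are torsion free, so up to a twist we have
\begin{equation}\label{eq:B}
B^+\subset\Hom\bigl(\QZ,H^{11}_\nr(P)^G\bigr).
\end{equation}

\subsection{The geometric monodromy}
We identify $\Sym^2\Hcal_y(1)$ with the space of endomorphisms of $\Hcal_y$ of trace zero. For $h\in{\rm GL}(\Hcal_y)$ we set
\[v(h)=(2h-\operatorname{tr}h)^5\in\Lcal_y,\]
where the power is taken in the symmetric algebra. If an element $\gamma$ of the arithmetic or geometric fundamental group acts on $\Hcal_y$ by $h$, we write $v(\gamma)=v(h)$. We have $v(\delta\gamma\delta^{-1})=\delta v(\gamma)$. In particular $\gamma$ fixes $v(\gamma)$, so $\gamma e-e\in V$ whenever $\res(e)$ is a multiple of $v(\gamma)$.

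\begin{lm}\label{lm:monodromy}
There exist $\gamma\in\pi_1(Y(\CC),y)$ and $e\in\Ecal_y$ with $\res(e)=v(\gamma)$ and $\rho(\gamma e-e)\neq0$.
\end{lm}
\begin{proof}
Poincar\'e duality identifies $\Ecal_y$ with the first Borel--Moore homology of the pair $(Y(\CC),\{y\})$ with coefficients in $\Lcal$, and identifies $\res$ with the boundary map. Transporting $y$ along a loop $\gamma$ appends that loop to a relative chain. So if $\res(e)=v(\gamma)$, then $\gamma e-e$ is, up to sign, the image of the closed cycle $\gamma\otimes v(\gamma)$ under the natural map $H_1(Y(\CC),\Lcal)\to V$. The image of this map is $V_!$.

By lemma \ref{lm:nonzero}, there is a linear form on $\rho(V)$ whose pullback to $H_1(Y(\CC),\Lcal)$ is not zero. This pullback is the class of a cocycle $u:\pi_1(Y(\CC),y)\to\Lcal_y^\vee$ that is not a coboundary. If the lemma is false, then
\[\langle u(\gamma),v(\gamma)\rangle=0\quad\text{for every }\gamma.\]

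Let $Z\subset\Lcal_y^\vee\rtimes{\rm SL}_2$ be the Zariski closure of the image of the homomorphism defined by $u$ and by the monodromy of $\Hcal$. The group $Z$ surjects onto ${\rm SL}_2$, because the monodromy group has finite index in ${\rm SL}_2(\ZZ)$. It is a proper subgroup, because the non-zero polynomial $(\phi,h)\mapsto\langle\phi,v(h)\rangle$ vanishes on it.

Hence $Z\cap\Lcal^\vee_y$ is a proper subrepresentation of an irreducible representation, so it is zero. Then $u$ extends to an algebraic cocycle of ${\rm SL}_2$. Every such cocycle is a coboundary, which is a contradiction.
\end{proof}

\subsection{Proof of the key lemma}
\begin{proof}[Proof of key lemma \ref{lm:key}]
By \eqref{eq:B} and lemma \ref{lm:small}, it suffices to show that $B$ has infinite dimension. Suppose that its dimension is finite.

Since $\Hh$ is $p$-adically separated, $B^+$ contains no $\QQ_p$-line, so it is a lattice in $B$. Choose points $y_1,\dots,y_r$ whose special classes suffice to span $B$, and a number field $F\ni\zeta_3$ over which these points are defined. As a representation of $\Gal(k_0/F)$, the space $B$ is a subquotient of $\bigoplus\Ecal_{y_i}$. It is thus continuous and unramified at almost all primes.

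Choose one of these primes that is unramified over $\ZZ$ and does not divide $3p$. Let $O$ be its local ring and $\FF_q$ its residue field. Fix a geometric base point $y$. The profinite group $\pi=\pi_1(Y_O,y)$ acts continuously on $\Hcal_y$ and $\Ecal_y^+$. It also acts on $V$ and $B^+$ through $\pi_1(\operatorname{Spec}O)$, and $\rho$ is equivariant.

By compactness, there is an integer $c$ such that $p^cv(\gamma)\in\res(\Ecal_y^+)$ for all $\gamma\in\pi$. Let $\Sigma\subset\pi$ be the set of elements $\gamma$ for which there exist $e\in\Ecal^+_y$ and $b\in B^+$ with
\begin{equation}\label{eq:sigma}
\res(e)=p^cv(\gamma),\qquad\rho(\gamma e-e)=\gamma b-b.
\end{equation}
The set $\Sigma$ is closed, because $\Ecal_y^+$ and $B^+$ are compact. It is invariant under conjugation, so membership in it can be tested at any base point.

We claim that $\Sigma$ contains the geometric Frobenius class of every ordinary closed point $y_0$ of $Y_{\FF_q}$. Let $\kappa$ be the residue field of $y_0$. The Serre--Tate canonical lift of $E_{y_0}$ is an elliptic curve over the Witt vectors $W(\kappa)$ to which all endomorphisms lift \cite[ch. V]{Mes}. In particular the Frobenius endomorphism $\varphi$ lifts. The level structure lifts too, and we obtain a point $y\in Y(W(\kappa))$.

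The curve $E_y$ has complex multiplication, so $y$ is defined over a number field $F'\supset F$ contained in the fraction field of $W(\kappa)$. Take $y$ as base point, and let $\sigma\in\Gal(k_0/F')$ be the image of a geometric Frobenius element of that fraction field. Then $\sigma$ represents the Frobenius class of $y_0$ in $\pi$, and it acts on $\Hcal_y$ as $\varphi^*$.

The element $2\varphi^*-\operatorname{tr}\varphi^*$ is a divisor class on $E_y\times E_y$. So $v(\sigma)$ is the symmetrization of a product of five divisor classes on $P_y$, and it is algebraic. Any $e\in\Ecal_y^+$ with residue $p^cv(\sigma)$ is therefore special, and $b=\rho_y(e)$ lies in $B^+$. The equivariance of $\rho_y$ gives \eqref{eq:sigma}, which proves the claim.

All but finitely many closed points of $Y_{\FF_q}$ are ordinary. By the Chebotarev density theorem, $\Sigma$ contains the image of $\pi_1(Y_{\FF_q})$, and hence that of $\pi_1(Y_{\overline\FF_q})$.

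Membership in $\Sigma$ depends only on the action on $\Hcal_y$, $\Ecal_y^+$ and $B^+$. These sheaves are lisse on $Y_O$, so they are tame along the cusps by Abhyankar's lemma. By the specialization theorem for the tame fundamental group \cite[exp. XIII]{SGA}, their geometric monodromy group is the same on the special and on the generic fibre. Thus $\Sigma$ contains the image of $\pi_1(Y(\CC),y)$.

An element $\gamma$ of this last group acts trivially on $V$ and on $B^+$. So \eqref{eq:sigma} says that $\rho(\gamma e-e)=0$ for every $e$ with $\res(e)=v(\gamma)$. This contradicts lemma \ref{lm:monodromy}.
\end{proof}

\end{document}
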